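# Exponential absorption times for elliptic spin glasses and an application to learning in games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sherrington–Kirkpatrick model with partially asymmetric couplings has no energy function, yet its zero-temperature dynamics can have exponentially many fixed points. Crisanti and Sompolinsky predicted in 1988 that reaching one takes exponential time. We prove this lower bound when the correlation $\rho$ between reciprocal couplings satisfies $|\rho|\le 1/150$. It holds for approximate fixed points as well, at every temperature and under every cooling schedule. The proof shows that each approximate fixed point is surrounded by a shell which repels the dynamics. The same mechanism applies to non-Gaussian couplings with small adversarial perturbations.

We then consider the associated two-action game. For weak reciprocity, simultaneous best response with inertia needs exponential time to approach a pure Nash equilibrium, and Lipschitz algorithms fail with overwhelming probability.

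## 1. Introduction

Spin systems with non-reciprocal random couplings are basic models of neural networks and of games with many players. With symmetric couplings, the zero-temperature dynamics decreases an energy. For Gaussian couplings it reaches a fixed point in polynomial time [ABPW17]. Without symmetry, fixed points may still be abundant, but nothing drives the dynamics towards them.

This article proves that, when reciprocity is weak, the dynamics stays away from all of them for an exponentially long time.

### A primer on the asymmetric Sherrington–Kirkpatrick model

**Definition 1.1.** An $n\times n$ matrix $A$ is *elliptic with reciprocity* $\rho\in[-1,1]$ if the pairs $(A_{ij},A_{ji})$, $i<j$, and the diagonal entries are independent and centered Gaussian, with
$$\mathbb EA_{ij}^2=\frac1n,\qquad \mathbb EA_{ij}A_{ji}=\frac\rho n\quad(i\ne j),\qquad \mathbb EA_{ii}^2=\frac{1+\rho}n .$$

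The field on spin $i$ in a configuration $x\in\{\pm1\}^n$ is $h_i(x)=\sum_{j\neq i}A_{ij}x_j$. The diagonal plays no role in the dynamics. Set
$$U(x)=\{i:\ x_ih_i(x)<0\},\qquad \mathcal E_\delta=\{x:\ |U(x)|\le\delta n\}.$$
Spins in $U(x)$ are *unstable*, and the elements of $\mathcal E_0$ are the *fixed points*. The zero-temperature dynamics picks a spin uniformly at random and flips it if it is unstable.

*Fixed points.* For $\rho>0$, the mean number of fixed points grows exponentially [GRY88], at rate
$$\Sigma(\rho)=\max_{w\in\mathbb R}\Big\{\log\big(2\Phi(\sqrt\rho\,w)\big)-\frac{w^2}2\Big\}>0,\tag{1}$$
where $\Phi$ is the standard Gaussian distribution function. As $\rho\downarrow0$, $\Sigma(\rho)\sim\rho/\pi$.

*The prediction.* On the basis of simulations, Crisanti and Sompolinsky [CS88] reported that partially asymmetric systems end in fixed points, but only after a time exponential in $n$. Later numerical work suggests a transition. It finds exponential transients for weak reciprocity [Nüt91, BP98] and a frozen regime for $\rho$ close to one [EO94]. The question reappeared in game theory as the *unlearnability* of equilibria [GBB24].

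*About the literature.* Rigorous dynamical mean-field limits, such as [BG95, Gru96], describe a bounded number of sweeps. To our knowledge, no superpolynomial lower bound on the time to reach a fixed point has been published for this model. In the symmetric case, the geometry of local optima is studied in [MSS24], and Huang and Sellke [HS25] prove that strictly stable local optima are hard to find for low-degree algorithms. The fixed points considered here are not required to have any stability margin.

### Repelling shells

Let $x$ be an approximate fixed point and let $y$ differ from $x$ in $\eta n$ coordinates. The fields at $x$ and $y$ differ by about $\sqrt\eta$. So about $\sqrt\eta\,n$ spins should be unstable at $y$ in a direction leading away from $x$, whereas only $\eta n$ flips lead back.

This estimate fails with probability $e^{-c\sqrt\eta\,n}$. There are only $e^{O(\eta\log(1/\eta))n}$ choices of $y$, and, for small $\delta$, about $e^{O(|\rho|)n}$ choices of $x$. For weak reciprocity the estimate therefore holds for *all* such pairs. It then applies to the trajectory at arbitrarily late times, however strongly the trajectory depends on $A$.

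Several ingredients are classical. The arcsine law for overlaps underlies the annealed analysis of [BP98]. Forbidden distances between solutions were turned into algorithmic barriers in [GS17], and lower bounds from entropic barriers go back at least to [Jer92]. Finally, $\rho$ enters the law of a few products $Av$ only through a finite-rank term, as in the Gaussian conditioning argument of [GHN24]. We exploit this by a change of measure.

### Scope

We prove the predicted lower bound only for weak reciprocity, far below the transition seen in simulations. Deterministic update orders are not covered. We prove a matching upper bound at positive temperature, but not at zero temperature.

### Outline of the article

Section 2 states the results on single-spin dynamics, and Section 3 the application to games. They are proved in Sections 4 and 5 respectively. Appendix A contains a second moment computation showing that fixed points exist.

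### Main notations and definitions

We write $d(x,y)$ for the Hamming distance and $\ell(u)=u\log(e/u)$ for $u\in(0,1]$. A Hamming ball of radius $\eta n$ has at most $e^{n\ell(\eta)}$ points. The Euclidean and operator norms are denoted by $\|\cdot\|$, and the Frobenius norm by $\|\cdot\|_F$. For a process $(X_t)$, let
$$T_\delta=\inf\{t\ge0:\ X_t\in\mathcal E_\delta\}.$$
Constants $c,C>0$ do not depend on $n$, and all bounds are meant for $n$ large enough.

## 2. Single-spin dynamics with elliptic couplings

### 2.1. Assumptions

**(A1)** The matrix $A$ is elliptic with reciprocity $\rho$, and $X_0$ is independent of $A$.

**(A2)** Given $A$ and the past, an index $I_t$ is drawn uniformly from $\{1,\dots,n\}$, and $X_{t+1}$ agrees with $X_t$ outside $I_t$. If $I_t\in U(X_t)$, this spin flips with conditional probability at least $1/2$.

**Remark 2.1.** Assumption (A2) does not restrict what stable spins do. It covers the heat-bath dynamics, in which the chosen spin flips with probability $(1+e^{2\beta x_ih_i(x)})^{-1}$, for every $\beta\in[0,\infty]$. It also covers the Metropolis dynamics. The value of $\beta$ may depend on time, on the past and on $A$.

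### 2.2. Main result

**Theorem 1.** *Assume (A1)–(A2) with $|\rho|\le1/150$. Let $\delta=10^{-5}$ and $c=10^{-6}$. Then*
$$\mathbb P\big(T_\delta\le e^{cn}\big)\le e^{-cn}.$$
*Moreover, with probability at least $1-e^{-cn}$ over $A$, the same bound holds conditionally on $A$ for every starting point at distance at least $4\cdot10^{-4}n$ from $\mathcal E_\delta$.*

The proof is given in Section 4.3. We have not optimized the constants. The next statement shows that the delay is not caused by a shortage of fixed points.

**Proposition 2.2.** *There is $\rho_1\in(0,1/150]$ such that, for each $\rho\in(0,\rho_1]$ and some $c>0$,*
$$\mathbb P\big(|\mathcal E_0|\ge c\,e^{n\Sigma(\rho)}\big)\ge c .$$

Its proof, a routine complement to the known first moment (1), is deferred to Appendix A. At positive temperature, the exponential order in Theorem 1 is exact.

**Corollary 2.** *Assume (A1) with $|\rho|\le1/150$, and run the heat-bath dynamics at a fixed $\beta<\infty$. There are $c,C>0$ such that, with probability tending to one, either $\mathcal E_0=\emptyset$ or $e^{cn}\le T_0\le e^{Cn}$.*

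### 2.3. Non-Gaussian and perturbed couplings

**Theorem 3.** *Let $M$ have zero diagonal and i.i.d. off-diagonal entries, with a fixed law of mean $0$ and variance $1$. Let $B$ have zero diagonal and $\|B\|\le10^{-6}$; it may depend arbitrarily on $M$. If $A=M/\sqrt n+B$, if $X_0$ is independent of $M$, and if (A2) holds, then the conclusions of Theorem 1 hold.*

Corollary 2 and Theorem 3 are proved in Sections 4.4 and 4.5.

## 3. Application to game theory: unlearnable equilibria

Consider $n$ players with actions $x_i\in\{\pm1\}$ and payoffs $x_ih_i(x)$. This is the Sherrington–Kirkpatrick game of [GBB24]. Its pure Nash equilibria form the set $\mathcal E_0$. In a profile of $\mathcal E_\delta$, all but at most $\delta n$ players play a best response. Theorem 1 thus bounds the convergence time of best-response and logit dynamics in which one random player revises at a time.

### 3.1. Simultaneous revisions

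Fix $\alpha\in(0,1)$. In the *best-response dynamics with inertia*, at each step every player in $U(X_t)$ switches independently with probability $\alpha$, and the others do not move. As $\alpha\uparrow1$, this approaches the parallel dynamics simulated in [Nüt91, BP98].

**Theorem 4.** *For every $\alpha\in(0,1)$ there are $\rho_0,\delta_0,c>0$ with the following property. Under (A1) with $|\rho|\le\rho_0$, with probability at least $1-e^{-cn}$, the profiles $X_t$, $t\le e^{cn}$, are pairwise distinct and lie outside $\mathcal E_{\delta_0}$.*

### 3.2. Centralized algorithms

Call $\Psi:\mathbb R^{n\times n}\to\mathbb R^n$ an *$L$-Lipschitz algorithm* if
$$\|\Psi(A)-\Psi(A')\|\le L\sqrt n\,\|A-A'\|_F\qquad\text{for all }A,A'.$$
This is the class of algorithms studied for spin glasses in [HS22].

**Theorem 5.** *Let $A$ be elliptic with $|\rho|\le1/150$, and let $\delta=10^{-5}$. There is $c>0$ such that every $L$-Lipschitz algorithm with $L\ge1$ satisfies*
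$$\mathbb P\big(\exists x\in\mathcal E_\delta:\ \|\Psi(A)-x\|\le0.002\sqrt n\big)\le2e^{-cn/L^2}.$$

Both theorems are proved in Section 5.

## 4. Proofs of the results of Section 2

### 4.1. Preliminary results on elliptic matrices

Let $A'$ be an independent copy of $A$, and write $\mathbb P_\rho$ for the law of $(A,A')$.

**Lemma 4.1.** *Let $|\rho|<1$ and $0<\kappa<1/(1+|\rho|)$. There is a constant $C=C(\rho,\kappa)$ with the following property. If $V\subset\mathbb R^n$ is a deterministic subspace of dimension at most two, and the event $E$ depends only on $(Av,A'v)_{v\in V}$, then*
$$\mathbb P_\rho(E)\le C\,\mathbb P_0(E)^\kappa .$$

*Proof.* An elliptic matrix is a linear combination of a GOE matrix and an independent antisymmetric Gaussian matrix. Its law is therefore invariant under orthogonal conjugation, and we may assume that $E$ depends only on the first two columns of $A$ and $A'$.

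In these columns of $\sqrt nA$, the entries of rows $3,\dots,n$ are independent standard Gaussians, whatever $\rho$ is. They are independent of the top $2\times2$ block. The variables
$$\sqrt nA_{11},\quad \sqrt nA_{22},\quad \sqrt{n/2}\,(A_{12}+A_{21}),\quad \sqrt{n/2}\,(A_{12}-A_{21})$$
are independent, with variances $1+\rho$, $1+\rho$, $1+\rho$ and $1-\rho$.

On the relevant $\sigma$-field, the density of $\mathbb P_\rho$ with respect to $\mathbb P_0$ is thus a product of eight factors
$$v^{-1/2}\exp\big((1-1/v)z^2/2\big),\qquad v\in\{1+\rho,1-\rho\},$$
where the variables $z$ are independent standard Gaussians under $\mathbb P_0$. Each factor belongs to $L^{1/(1-\kappa)}(\mathbb P_0)$, because $1-1/v<1-\kappa$. Hölder's inequality concludes the proof. ∎

The next lemma is the estimate needed when $\rho=0$.

**Lemma 4.2.** *Let $D\subset\{1,\dots,n\}$ have size $\eta n$, with $0<\eta\le1/200$. Let $(g_i,g_i')$ be independent Gaussian pairs with standard marginals, whose correlation is at most $1-2\eta$ for $i\notin D$. For $\gamma\ge0$, set*
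$$N=\#\{i:\ g_i<-\gamma\},\qquad N'=\#\{i\notin D:\ g_i'<-\gamma\}.$$
*Then, for $\delta\in(0,1)$ and $b\ge0$,*
$$\mathbb P(N\le\delta n)\le\exp\big(-n[\log2-\ell(\delta)-2\gamma]\big),\tag{2}$$
$$\mathbb P(N\le\delta n,\ N'\le bn)\le\exp\big(-n[\log2+0.6\sqrt\eta-3b-\ell(\delta)-2\gamma]\big).\tag{3}$$

*Proof.* Let $\theta=\pi^{-1}\arccos(1-2\eta)$. Then $\theta=\frac2\pi\arcsin\sqrt\eta\ge\frac2\pi\sqrt\eta$. For $i\notin D$, Sheppard's formula gives $\mathbb P(g_i\ge0,\ g_i'<0)\ge\theta/2$. The probability that $g_i$ or $g_i'$ falls in $[-\gamma,0)$ is at most $\gamma$. Since $1-e^{-3}\ge0.95$,
$$\mathbb E\Big[\delta^{\mathbf 1\{g_i<-\gamma\}}e^{-3\cdot\mathbf 1\{g_i'<-\gamma\}}\Big]\le\tfrac12(1-0.95\,\theta+\delta+2\gamma)\qquad(i\notin D).\tag{4}$$
Similarly, for every $i$,
$$\mathbb E\big[\delta^{\mathbf 1\{g_i<-\gamma\}}\big]\le\tfrac12(1+\delta+2\gamma).\tag{5}$$
By independence and Markov's inequality, the left side of (3) is at most
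$$\delta^{-\delta n}e^{3bn}\,\mathbb E\big[\delta^Ne^{-3N'}\big]\le2^{-n}\exp\big(n[\ell(\delta)+3b+2\gamma-0.95(1-\eta)\theta]\big).$$
We have $0.95\cdot0.995\cdot2/\pi>0.6$, which proves (3). Using (5) alone gives (2). ∎

For $s\in[0,1]$, put $A^s=sA+\sqrt{1-s^2}A'$. This matrix is elliptic with the same reciprocity, and $A^1=A$.

**Proposition 4.3.** *Let $|\rho|<1$, $0<\kappa<1/(1+|\rho|)$ and $\delta\in(0,1)$.*

*(i) For every $x$, $\ \mathbb P(x\in\mathcal E_\delta)\le\exp\big(-n[\kappa\log2-\ell(\delta)]+o(n)\big)$.*

*(ii) Let $\mathcal N(s,\eta,b)$ count the pairs $(x,y)$ such that $d(x,y)=\eta n$, $x\in\mathcal E_\delta$ for the matrix $A$, and at most $bn$ indices $i$ with $x_i=y_i$ are unstable at $y$ for the matrix $A^s$. Uniformly in $s\in[0,1]$, $b\ge0$ and $0<\eta\le1/200$,*
$$\frac1n\log\mathbb E\,\mathcal N(s,\eta,b)\le(1-\kappa)\log2+\ell(\eta)+\ell(\delta)-\kappa\big(0.6\sqrt\eta-3b\big)+o(1).\tag{6}$$

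*Proof.* Fix $x,y$ at distance $\eta n$, and let $F$ be the event that this pair is counted. Let $\mathcal D$ be the event that all diagonal entries of $A$ and $A'$ are at most $n^{-1/4}$ in absolute value. Then $\mathbb P(\mathcal D)\to1$. Since $F$ depends only on off-diagonal entries, it is independent of $\mathcal D$, and $\mathbb P(F)\le2\,\mathbb P(F\cap\mathcal D)$.

Set
$$g_i=x_i(Ax)_i,\qquad g_i'=y_i(A^sy)_i,\qquad D=\{i:\ x_i\ne y_i\},\qquad\gamma=2n^{-1/4}.$$
On $\mathcal D$, an index with $g_i<-\gamma$ is unstable at $x$ for $A$. An index with $g_i'<-\gamma$ is unstable at $y$ for $A^s$. Hence $F\cap\mathcal D$ is contained in the event $E$ appearing in (3).

The event $E$ depends only on the action of $A$ and $A'$ on the span of $x$ and $y$. Under $\mathbb P_0$ the pairs $(g_i,g_i')$ are independent, with correlation $s(1-2\eta)$ for $i\notin D$. So Lemmas 4.1 and 4.2 bound $\mathbb P_\rho(E)$. Summing over the at most $2^ne^{n\ell(\eta)}$ pairs gives (6). Part (i) follows from (2) in the same way. ∎

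### 4.2. Proof of Theorem 1: the shell property

Set $\eta_1=3\cdot10^{-4}$, $\eta_2=7\cdot10^{-4}$ and $\delta=10^{-5}$. Consider the following property of the couplings.

**(S)** Whenever $x\in\mathcal E_\delta$ and $\eta_1n\le d(x,y)\le\eta_2n$, more than $2.2\,d(x,y)$ indices $i$ with $x_i=y_i$ are unstable at $y$.

**Proposition 4.4.** *If $|\rho|\le1/150$, then, uniformly in $s\in[0,1]$ and $\eta\in[\eta_1,\eta_2]$,*
$$\mathbb E\,\mathcal N(s,\eta,2.2\eta)\le e^{-5\cdot10^{-4}n}.$$
*In particular, (S) fails with probability at most $ne^{-5\cdot10^{-4}n}$.*

*Proof.* Take $\kappa=149/150$, which is smaller than $150/151$. Define
$$f(\eta)=\kappa\big(0.6\sqrt\eta-6.6\,\eta\big)-\ell(\eta).$$
On $[\eta_1,\eta_2]$ we have $f''(\eta)=\eta^{-1}-0.15\,\kappa\,\eta^{-3/2}<0$. The values at the endpoints are
$$f(\eta_1)=0.00562\ldots,\qquad f(\eta_2)=0.00539\ldots$$
By concavity, $f\ge0.00539$ on the whole interval. On the other hand,
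$$(1-\kappa)\log2+\ell(\delta)=0.00462\ldots+0.000125\ldots<0.00475.$$
The right side of (6) is therefore at most $-6\cdot10^{-4}+o(1)$. The last assertion follows by taking $s=1$ and summing over the possible distances. ∎

### 4.3. Proof of Theorem 1: end of proof

Fix couplings satisfying (S). We may assume $\mathcal E_\delta\neq\emptyset$.

*Clusters.* Since $\delta<2.2\,\eta_1$, property (S) forbids two points of $\mathcal E_\delta$ from being at a distance in $[\eta_1n,\eta_2n]$. Let $R$ be a maximal subset of $\mathcal E_\delta$ whose pairwise distances exceed $\eta_2n$. Every point of $\mathcal E_\delta$ is within $\eta_2n$ of $R$, hence at distance less than $\eta_1n$ from $R$. Define
$$\Delta_t=d(X_t,R),\qquad m_-=\lceil\eta_1n\rceil-1,\qquad m_+=\lfloor\eta_2n/2\rfloor-1.$$
Then $X_t\in\mathcal E_\delta$ implies $\Delta_t\le m_-$. Also $|\Delta_{t+1}-\Delta_t|\le1$.

*Drift.* Suppose that $m_-<\Delta_t\le m_+$, and let $x\in R$ be a nearest point to $X_t$. Every other point of $R$ is at distance more than $\eta_2n-m_+\ge m_++2$ from $X_t$. So $x$ is still the nearest point after one flip.

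Consequently, $\Delta$ can decrease only if $I_t$ is one of the $\Delta_t$ indices where $X_t$ and $x$ disagree. It increases whenever a spin on which they agree flips. By (S) and (A2), the conditional probabilities $p_\pm$ of the increments $\pm1$ satisfy
$$p_-\le\frac{\Delta_t}n,\qquad p_+\ge\frac12\cdot\frac{2.2\,\Delta_t}n\ge1.1\,p_- .$$
It follows that $1.1^{-\Delta_t}$ is a supermartingale as long as $m_-<\Delta_t\le m_+$. By optional stopping, from any time at which $\Delta_t=m_+$, the conditional probability of reaching $m_-$ before $m_++1$ is at most $1.1^{-(m_+-m_-)}$.

*Union bound over time.* Assume $\Delta_0>m_+$. If $T_\delta\le T$, then such a crossing starts at some time $t<T$. Since $m_+-m_-\ge5\cdot10^{-5}n-3$,
$$\mathbb P(T_\delta\le T\mid A,X_0)\le2T\,e^{-4.7\cdot10^{-6}n}.\tag{7}$$
Together with Proposition 4.4, this proves the second assertion of the theorem.

Finally, $X_0$ is independent of $A$. Proposition 4.3(i) with $\kappa=149/150$ gives
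$$\mathbb P\big(d(X_0,\mathcal E_\delta)\le\eta_2n\big)\le e^{n\ell(\eta_2)}\max_x\mathbb P(x\in\mathcal E_\delta)\le e^{-n/2}.\tag{8}$$
The first assertion follows from (7), (8) and Proposition 4.4. ∎

### 4.4. Proof of Corollary 2

The lower bound follows from Theorem 1, since $T_0\ge T_\delta$.

For the upper bound, the decomposition used in Lemma 4.1 gives $\|A\|\le2\sqrt2+o(1)$ with probability tending to one, and the diagonal of $A$ has norm $o(1)$. We may thus assume $\|h(x)\|\le3\sqrt n$ for all $x$.

Fix $x^*\in\mathcal E_0$ and a starting point at distance $k$ from it. Consider the $k!$ paths which flip each disagreeing spin exactly once. A step which flips spin $i$ at $x$ has probability at least $e^{-2\beta|h_i(x)|}/(2n)$.

Choose one of these paths uniformly. When $m$ spins remain, the next one is uniform among them, so the conditional mean of its absolute field is at most $3\sqrt{n/m}$. These bounds sum to at most $6n$. By Jensen's inequality, the chain reaches $x^*$ within $n$ steps with probability at least
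$$\frac{k!}{(2n)^k}\,e^{-12\beta n}\ge e^{-(2+12\beta)n}.$$
This holds for every starting point, so the Markov property concludes the proof. ∎

### 4.5. Proof of Theorem 3

The proof of (7) used only (S) and (A2). It therefore suffices to establish (S) and the analogue of (8).

Let $h^M$ denote the fields of $M/\sqrt n$, and set $\gamma=10^{-3}$. For every $x$, at most $\|B\|^2n/\gamma^2\le10^{-6}n$ indices satisfy $|(Bx)_i|>\gamma$.

Suppose that a pair $(x,y)$ at distance $\eta n$ violates (S). Then the variables $g_i=x_ih^M_i(x)$ and $g_i'=y_ih_i^M(y)$ realize the event in (3), with
$$\delta'=\delta+10^{-6}\quad\text{in place of }\delta,\qquad b=2.2\,\eta+10^{-6}.$$
This event depends only on $M$.

The pairs $(g_i,g_i')$ are independent, because they involve different rows of $M$. Split each row sum according to whether $x_j=y_j$. Lindeberg's central limit theorem then shows that (4) and (5) hold up to an additive $o(1)$, uniformly in $i,x,y$ with $\eta\in[\eta_1,\eta_2]$. Hence (2) and (3) hold up to a factor $e^{o(n)}$.

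After summing over pairs, the exponential rate is at most
$$\ell(\eta)-0.6\sqrt\eta+6.6\,\eta+3\cdot10^{-6}+\ell(\delta')+2\gamma\le-f(\eta)+0.0022<-0.003.$$
So (S) holds with exponentially high probability.

Likewise, $\mathcal E_\delta$ is contained in the set of $x$ for which at most $\delta'n$ indices satisfy $x_ih_i^M(x)<-\gamma$. This set depends only on $M$, and (2) gives the analogue of (8) for it. ∎

## 5. Remaining proofs of Section 3

### 5.1. Proof of Theorem 4

Let $\bar\alpha=\max(\alpha,1-\alpha)$ and $\lambda=\log(1/\bar\alpha)$. Choose $\delta_1\le1/200$ so small that, with $\delta_0=\delta_1^{3/2}$ and $\eta_0=\alpha\delta_0/2$,
$$2\ell(\delta_1)+3\delta_1\le0.2\sqrt{\eta_0},\qquad \ell(\delta_0)\le\lambda\delta_1/4.$$
Next choose $\kappa\in(1/2,1)$ such that
$$(1-\kappa)\log2\le\min\big(0.05\sqrt{\eta_0},\ \lambda\delta_1/4\big).$$
Finally, choose $\rho_0\in(0,1)$ with $\kappa<1/(1+\rho_0)$.

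Apply (6) with $s=1$, $\delta=b=\delta_1$ and $\eta\in[\eta_0,\delta_1]$. Its right side is at most $-0.05\sqrt{\eta_0}+o(1)$. Proposition 4.3(i) gives $\mathbb E|\mathcal E_{\delta_0}|\le e^{\lambda\delta_1n/2+o(n)}$. Outside an event of exponentially small probability, the following therefore hold:

- (a) no two points of $\mathcal E_{\delta_1}$ are at a distance in $[\eta_0n,\delta_1n]$;
- (b) $|\mathcal E_{\delta_0}|\le e^{3\lambda\delta_1n/4}$;
- (c) $X_0\notin\mathcal E_{\delta_0}$.

Fix such $A$ and $X_0$. Given $X_t$, each profile has probability at most $e^{-\lambda|U(X_t)|}$ of being $X_{t+1}$. Suppose that $X_t\notin\mathcal E_{\delta_0}$. There are two cases.

If $|U(X_t)|>\delta_1n$, then by (b) the probability that $X_{t+1}\in\mathcal E_{\delta_0}$ is at most $e^{-\lambda\delta_1n/4}$.

If $\delta_0n<|U(X_t)|\le\delta_1n$, then $d(X_t,X_{t+1})$ is binomial. By Chernoff's bound it lies in $[\eta_0n,\delta_1n]$ except with probability $e^{-\alpha\delta_0n/8}$. In that case (a) gives $X_{t+1}\notin\mathcal E_{\delta_1}$.

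In both cases, the probability that $X_{t+1}$ equals an earlier profile is at most $(t+1)e^{-\lambda\delta_0n}$. A union bound over $t\le e^{cn}$, with $c$ small, concludes the proof. ∎

### 5.2. Proof of Theorem 5

We use the standard overlap gap argument for Lipschitz algorithms, as in [HS22]. Let $p$ be the probability to be bounded. Since the Ornstein–Uhlenbeck semigroup is positive semidefinite, $\Psi$ succeeds on both $A$ and $A^s$ with probability at least $p^2$, for every $s\in[0,1]$.

Let $Y_s=\|\Psi(A)-\Psi(A^s)\|$. This is a $2\sqrt2L$-Lipschitz function of the underlying standard Gaussian variables. Hence
$$\mathbb P\big(|Y_s-\mathbb EY_s|>0.004\sqrt n\big)\le2e^{-cn/L^2}.$$
The map $s\mapsto\mathbb EY_s$ is continuous and vanishes at $s=1$. Again there are two cases.

Suppose first that $\mathbb EY_s=0.044\sqrt n$ for some $s$. If both runs succeed and $Y_s$ is within $0.004\sqrt n$ of its mean, we obtain $x\in\mathcal E_\delta(A)$ and $y\in\mathcal E_\delta(A^s)$ with
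$$0.036\sqrt n\le\|x-y\|\le0.052\sqrt n.$$
Since $\|x-y\|^2=4d(x,y)$, their Hamming distance lies in $[\eta_1n,\eta_2n]$. By Proposition 4.4, such a pair exists with exponentially small probability.

Otherwise, $\mathbb EY_0<0.044\sqrt n$. The same reasoning gives $x\in\mathcal E_\delta(A)$ and $y\in\mathcal E_\delta(A')$ with $d(x,y)\le\eta_2n$. By independence and Proposition 4.3(i) with $\kappa=149/150$, the expected number of such pairs is at most
$$2^ne^{n\ell(\eta_2)}e^{-2n[\kappa\log2-\ell(\delta)]+o(n)}\le e^{-n/2}.$$

In either case $p^2\le e^{-cn}+2e^{-cn/L^2}$. The theorem follows after decreasing $c$. ∎

## Appendix A. Proof of Proposition 2.2

Let $Z=|\mathcal E_0|$ and $\Sigma=\Sigma(\rho)$. By the Paley–Zygmund inequality, it suffices to prove $\mathbb EZ\ge ce^{n\Sigma}$ and $\mathbb EZ^2\le C(\mathbb EZ)^2$.

*First moment.* The vector $(x_ih_i(x))_i$ has covariance $\sigma_n^2I+\frac\rho n\mathbf 1\mathbf 1^\top$, where $\sigma_n^2=1-(1+\rho)/n$. With $W$ standard Gaussian,
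$$\mathbb EZ=2^n\,\mathbb E\Big[\Phi\big(\sqrt{\rho/n}\,W/\sigma_n\big)^n\Big]\ge ce^{n\Sigma}$$
by Laplace's method.

For the second moment, fix $\varepsilon\le1/100$ such that $\ell(\eta)\le0.1\sqrt\eta$ for $\eta\le\varepsilon$. We split the pairs $(x,y)$ according to their overlap $q=\frac1n\sum_ix_iy_i$.

*Pairs with $|q|>1-\varepsilon$.* Replacing $y$ by $-y$ if necessary, we may assume $d(x,y)=\eta n$ with $\eta<\varepsilon/2$. Apply (6) with $s=1$, $b=0$, $\kappa=1-\rho\ge1/2$, and any $\delta$ such that $\ell(\delta)\le\rho$. The resulting rate is at most $2\rho-0.2\sqrt\eta+o(1)$. Pairs with $\eta\ge121\rho^2$ therefore contribute $o(1)$.

The remaining pairs contribute at most $2e^{n\ell(121\rho^2)}\,\mathbb EZ$. Since $\Sigma\sim\rho/\pi$, this is at most $C(\mathbb EZ)^2$ for small $\rho$.

*Pairs with $|q|\le1-\varepsilon$.* Let $\sigma_i=x_iy_i$, and consider the vectors of $\mathbb R^{2n}$
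$$u_1=(\mathbf 1,0),\qquad u_2=(0,\mathbf 1),\qquad u_3=(\sigma,\sigma)/\sqrt2,\qquad u_4=(\sigma,-\sigma)/\sqrt2 .$$
Let $\Lambda$ and $J$ be block diagonal with respect to the pairs of coordinates $(i,n+i)$, with blocks $\left(\begin{smallmatrix}1&q\sigma_i\\q\sigma_i&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ respectively. A direct computation shows that $\big((x_ih_i(x))_i,(y_ih_i(y))_i\big)$ has covariance $\widetilde K-Q$, where
$$\widetilde K=\Lambda+\frac\rho n\sum_{k=1}^3u_ku_k^\top,\qquad Q=\frac{1+\rho}nJ+\frac\rho nu_4u_4^\top .$$
Here $\widetilde K\succeq\varepsilon I$, $Q\succeq0$ and $\operatorname{Tr}Q\le5$. For $\rho\le\varepsilon/4$ and large $n$, we also have $\|Q\|\le\varepsilon/2$. The ratio $\det\widetilde K/\det(\widetilde K-Q)$ is then bounded. So the Gaussian density with covariance $\widetilde K-Q$ is at most a constant times the density with covariance $\widetilde K$.

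Let $\Phi_r$ be the distribution function of a standard Gaussian pair with correlation $r$. For $w\in\mathbb R^3$, define
$$\psi(q,w)=\sum_\pm\frac{1\pm q}2\log\Phi_{\pm q}\Big(\sqrt\rho\big(w_1\pm\tfrac{w_3}{\sqrt2}\big),\ \sqrt\rho\big(w_2\pm\tfrac{w_3}{\sqrt2}\big)\Big).$$
This function is concave in $w$, by log-concavity of $\Phi_r$. Conditioning on the rank-three part of $\widetilde K$, with $W$ now standard Gaussian in $\mathbb R^3$, gives
$$\mathbb P(x,y\in\mathcal E_0)\le C\,\mathbb E\,e^{n\psi(q,W/\sqrt n)}\le C\exp\Big(n\max_w\big\{\psi(q,w)-\|w\|^2/2\big\}\Big).$$
By Stirling's formula, the pairs with overlap $q$ contribute at most $Cn^{-1/2}e^{n\phi_\rho(q)}$. Here, with $H$ the binary entropy in natural units,
$$\phi_\rho(q)=\log2+H\Big(\frac{1+q}2\Big)+\max_w\big\{\psi(q,w)-\|w\|^2/2\big\}.$$

The function $\phi_\rho$ is even. At $q=0$ the maximum is attained with $w_3=0$, so $\phi_\rho(0)=2\Sigma$. At $\rho=0$, Sheppard's formula gives
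$$\phi_0(q)=-\mathrm{KL}\Big(\mathrm{Ber}\big(\tfrac12+\tfrac q2\big)\,\Big\|\,\mathrm{Ber}\big(\tfrac12+\tfrac{\arcsin q}\pi\big)\Big).$$
This is negative for $0<|q|<1$, and $\phi_0''(0)=-(1-2/\pi)^2<0$.

By the implicit function theorem, the maximizer is smooth in $(q,\sqrt\rho)$. Thus $\phi_\rho\to\phi_0$ in $C^2([-1+\varepsilon,1-\varepsilon])$ as $\rho\downarrow0$. For small $\rho$ we obtain $\phi_\rho(q)\le2\Sigma-cq^2$ on this interval. Summing over $q$, these pairs contribute at most $Ce^{2n\Sigma}\le C(\mathbb EZ)^2$. ∎
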